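\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\Aloc}{\mathcal A_\infty^{\mathrm{loc}}}
\newcommand{\tn}{\mathbf t}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Ae}{A^{s_1}_{p_1,q_1}}
\newcommand{\Az}{\widetilde A^{s_2}_{p_2,q_2}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
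\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Nuclear embeddings in function spaces\\ with arbitrary Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the nuclear embeddings between weighted spaces of Besov and
Triebel-Lizorkin type when source and target carry arbitrary local Muckenhoupt
weights. The criterion covers all four combinations of the two scales and all
limiting and endpoint cases. It extends theorems of Haroske and Skrzypczak for
weights of polynomial and logarithmic type. The main step shows that $F^s_{p,q}$
can always be replaced by $B^s_{p,p}$ without affecting nuclearity, $r$-nuclearity
for $0<r<1$, or compactness. This fails for doubling weights. The proofs combine
wavelet bases, a stopping time decomposition of the dyadic cubes and Tong's
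approach to diagonal operators.
\end{abstract}

\section{Introduction}

Nuclear operators originate in Grothendieck's memoir \cite{Gr}, and play the part
of the trace class outside Hilbert spaces. A linear map $T:X\to Y$ is
\emph{nuclear} if $Tx=\sum_n a_n(x)y_n$ for some $a_n\in X'$, $y_n\in Y$ with
$\sum_n\|a_n\|\,\|y_n\|<\infty$. The infimum of these sums is its \emph{nuclear
norm} $\nu(T)$. Tong \cite{Tong} proved that a diagonal operator from $\ell_{p_1}$
to $\ell_{p_2}$ is nuclear exactly when its diagonal belongs to
$\ell_{\tn(p_1,p_2)}$, where
\begin{equation}\label{tong}
\frac1{\tn(p_1,p_2)}=\min\Big(1,\frac1{p_1'}+\frac1{p_2}\Big)
\end{equation}
and $\ell_\infty$ is read as $c_0$. For Sobolev embeddings on bounded domains the
corresponding question was treated in \cite{Pie-r,Tri-nuc,CDK}.

Weighted spaces on $\Rn$ were studied by Haroske and Skrzypczak \cite{HS}. Let
$w_{\alpha,\beta}(x)$ equal $|x|^\alpha$ for $|x|\le1$ and $|x|^\beta$ for $|x|>1$,
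where $\alpha,\beta>-d$, and let $A\in\{B,F\}$. By \cite[Thm.~3.12]{HS}, the
embedding $\Ae(\Rn,w_{\alpha,\beta})\hookrightarrow A^{s_2}_{p_2,q_2}(\Rn)$ is
nuclear if, and only if,
\[
\frac\beta{p_1}>\frac d{\tn(p_1,p_2)}\qquad\text{and}\qquad
s_1-\frac d{p_1}-s_2+\frac d{p_2}>\max\Big(\frac d{\tn(p_1,p_2)},\frac\alpha{p_1}\Big).
\]
Their second main result, \cite[Thm.~3.22]{HS}, allows logarithmic factors in the
weight. It contains a limiting case in which $q_1$ and $q_2$ matter, and this case
is settled there for Besov spaces only.

Afterwards Haroske, Leopold and Skrzypczak \cite{HLS} extended Tong's theorem to
spaces $\ell_q(\ell_p^{M_j})$. Nuclearity criteria followed for quasi-bounded
domains \cite{HLS}, generalised smoothness \cite{HLMS}, Morrey smoothness spaces
\cite{HS-Morrey} and block-radial functions \cite{DS}. For two general Muckenhoupt
weights, continuous and compact embeddings of Besov spaces are described in
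\cite{HS-1}, and Meyries and Veraar \cite{MV} characterised continuous embeddings
of $F$-spaces with $p_1\le p_2$, $s_1>s_2$. We know of no nuclearity criterion for
$F$-spaces with general weights. Enclosing $F^s_{p,q}$ between two Besov spaces
does not give one, because the answer for Besov spaces depends on the fine indices.

We remove the restrictions on the form of the weights and on the scales. Let
$w_1,w_2$ belong to Rychkov's class $\Aloc$, which contains $\mathcal A_\infty$,
and let $A,\widetilde A\in\{B,F\}$ be chosen independently. Put $u_i=q_i$ if the
$i$-th space is a $B$-space and $u_i=p_i$ if it is an $F$-space. Our main result,
Theorem~\ref{main}, says that
\begin{equation}\label{emb}
\id:\Ae(\Rn,w_1)\hookrightarrow\Az(\Rn,w_2)
\end{equation}
is nuclear if, and only if,
\[
\Big\{2^{-j(s_1-s_2)}\,\frac{w_2(Q_{j,m})^{1/p_2}}{w_1(Q_{j,m})^{1/p_1}}
\Big\}_{j\in\No,\,m\in\Z^d}\in\ell_{\tn(u_1,u_2)}\big(\ell_{\tn(p_1,p_2)}\big),
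\]
again with $c_0$ in place of $\ell_\infty$. Here $Q_{j,m}$ are the dyadic cubes and
the inner norm is taken over $m$. All parameters $0<p_1,q_1\le\infty$,
$1\le p_2,q_2\le\infty$ are admitted, including the spaces $F^s_{\infty,q}$.

For two Besov spaces this is a short step from \cite{HLS}. The substance lies in
the other three cases. They follow from Theorem~\ref{transfer}, by which
$F^s_{p,q}$ may be exchanged for $B^s_{p,p}$ on either side of \eqref{emb}. That
theorem also applies to $r$-nuclear and to compact embeddings. In particular, it
gives a complete compactness criterion, and it confirms for all Muckenhoupt weights
the correspondence between compactness and nuclearity which was noticed in
\cite{HS} for the model weights. Finally, Theorem~\ref{counter} shows that the
Muckenhoupt condition cannot be relaxed to the doubling condition, even for an
unweighted target.

Section~\ref{sect-spaces} contains the material on weights and function spaces,
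including the decomposition of the dyadic cubes on which the argument rests. In
Section~\ref{sub-concept} we treat diagonal operators. The main results and their
consequences are proved in Section~\ref{sub-weighted}, and doubling weights are the
subject of Section~\ref{sub-doubling}.

\section{Weighted function spaces}\label{sect-spaces}

We write $a_+=\max(a,0)$, and define $p'$ for $0<p\le\infty$ by $1/p'=(1-1/p)_+$.
The letters $c,C$ denote positive constants, and $a\sim b$ means $ca\le b\le Ca$.
Let
\[
Q_{j,m}=2^{-j}\big(m+[0,1)^d\big),\qquad \cD_j=\{Q_{j,m}:m\in\Z^d\},\qquad
\cD=\bigcup_{j\in\No}\cD_j .
\]
We call $j=j(Q)$ the \emph{level} of $Q\in\cD_j$. The characteristic function of a
set $E$ is $\chi_E$. Products of sequences are taken coordinatewise, $e_Q$ are the
unit vectors, and $D_\sigma x=\sigma x$.

\subsection{Weight functions}

A weight is a locally integrable function $w$ which is positive almost everywhere.
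We put $w(E)=\int_Ew\dint x$ and $\av wQ=w(Q)/|Q|$.

\begin{definition}[\cite{Ry}]
A weight $w$ belongs to $\Aloc$ if there are $1<\varkappa<\infty$ and $K\ge1$ such
that $\av wQ\,\av{w^{-1/(\varkappa-1)}}Q^{\varkappa-1}\le K$ for all cubes $Q$ with
$|Q|\le1$.
\end{definition}

If the inequality is required for all cubes, one obtains the Muckenhoupt class
$\mathcal A_\varkappa$, and $\mathcal A_\infty=\bigcup_\varkappa\mathcal A_\varkappa$.
The local class also contains weights of exponential growth or decay. By H\"older's
inequality,
\begin{equation}\label{Ainf}
\Big(\frac{|E|}{|Q|}\Big)^\varkappa\le K\,\frac{w(E)}{w(Q)}
\qquad\text{for measurable } E\subset Q,\quad Q\in\cD .
\end{equation}
When two weights are given, we choose $\varkappa$ and $K$ large enough for both.

\begin{lemma}\label{stop}
Let $w_1,w_2\in\Aloc$. There is $L=L(\varkappa,K)>1$ such that, for every
$P\in\cD$, the dyadic cubes $Q\subset P$ which violate
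\begin{equation}\label{good}
L^{-1}\av{w_i}P\le\av{w_i}Q\le L\av{w_i}P,\qquad i=1,2,
\end{equation}
cover a set of measure at most $|P|/2$.
\end{lemma}

\begin{proof}
Let $U_i$ and $V_i$ be the unions of the cubes which violate the upper and the
lower bound for $w_i$, respectively. Summation over maximal cubes gives
$|U_i|\le|P|/L$ and $w_i(V_i)\le w_i(P)/L$. Thus
$|V_i|\le(K/L)^{1/\varkappa}|P|$ by \eqref{Ainf}, and it remains to take $L$ large.
\end{proof}

We call $\cC\subset\cD$ a \emph{Carleson family} if
\[
\sum_{Q\in\cC,\ Q\subset R}|Q|\le3|R|\qquad\text{for all } R\in\cD .
\]
The next result starts from the classical construction of principal cubes, and
sorts all other cubes by their depth below a principal one.

\begin{proposition}\label{layers}
Let $w_1,w_2\in\Aloc$. There are a partition of $\cD$ into Carleson families
$\cC_k$, $k\in\No$, and a map $\pi:\cD\to\cC_0$ with the following property. If
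$Q\in\cC_k$ and $P=\pi(Q)$, then $Q\subset P$, $j(Q)=j(P)+k$, and \eqref{good}
holds.
\end{proposition}

\begin{proof}
Call the maximal dyadic subcubes of $P$ which violate \eqref{good} the successors
of $P$. Let $\cC_0$ consist of the cubes in $\cD_0$, their successors, the
successors of these, and so on. For $P\in\cC_0$ let $E_P$ be the part of $P$ not
covered by its successors. The sets $E_P$ are pairwise disjoint, and
$|E_P|\ge|P|/2$ by Lemma~\ref{stop}.

Let $\pi(Q)$ be the smallest member of $\cC_0$ containing $Q$, and put
$\cC_k=\{Q:j(Q)=j(\pi(Q))+k\}$. Since $Q$ lies in no successor of $\pi(Q)$, it
satisfies \eqref{good} with $P=\pi(Q)$.

Fix $R\in\cD$. If $Q\subset R$, then $\pi(Q)\subset R$ or $\pi(Q)=\pi(R)$. Members
of $\cC_k$ with the same image under $\pi$ have the same level, so they are
disjoint. Therefore
\[
\sum_{Q\in\cC_k,\ Q\subset R}|Q|\le|R|+\sum_{P\in\cC_0,\ P\subset R}|P|
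\le|R|+2\sum_{P\in\cC_0,\ P\subset R}|E_P|\le3|R|.\qedhere
\]
\end{proof}

\begin{example}\label{ex-Gamma}
Let $0\le n<d$, and let $\Gamma\subset\Rn$ be a non-empty compact set with
\begin{equation}\label{Gamma}
\big|\{x:|x-y|<R,\ \dist(x,\Gamma)<\rho\}\big|\sim R^n\rho^{d-n},
\qquad y\in\Gamma,\quad 0<\rho\le R\le1 .
\end{equation}
Compact Ahlfors $n$-regular sets have this property. For $\alpha_1>n-d$ and
$\alpha_2,\beta_1,\beta_2\in\R$ put
\[
w_\Gamma(x)=\omega(\dist(x,\Gamma)),\qquad
\omega(\rho)=\begin{cases}\rho^{\alpha_1}(1-\log\rho)^{\alpha_2},&\rho\le1,\\
\rho^{\beta_1}(1+\log\rho)^{\beta_2},&\rho>1.\end{cases}
\]
The weights of \cite{HS} correspond to $\Gamma=\{0\}$, $n=0$. Every cube $Q$ of
side length $l\le1$ satisfies
\begin{equation}\label{Gamma-av}
\av{w_\Gamma}Q\sim\omega\big(l+\dist(x,\Gamma)\big),\qquad x\in Q .
\end{equation}
This is clear if $\dist(Q,\Gamma)\ge l$. Otherwise \eqref{Gamma} shows that the
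points of $Q$ within distance $2^{-k}l$ of $\Gamma$ have measure at most
$C2^{-k(d-n)}|Q|$. Summation over $k$ gives the upper bound, and one fixed large $k$
gives the lower bound. The same argument applies to $w_\Gamma^{-\varepsilon}$ for
small $\varepsilon>0$. Hence $w_\Gamma\in\Aloc$.
\end{example}

\subsection{The spaces $B^s_{p,q}(\Rn,w)$ and $F^s_{p,q}(\Rn,w)$}

Let $s\in\R$, $0<p<\infty$, $0<q\le\infty$ and $w\in\mathcal A_\infty$. For a smooth
dyadic resolution of unity $\{\varphi_j\}_{j\in\No}$ and $f\in\mathcal S'(\Rn)$ put
$f_j=\mathcal F^{-1}(\varphi_j\mathcal Ff)$. The spaces $B^s_{p,q}(\Rn,w)$ and
$F^s_{p,q}(\Rn,w)$ are defined by the finiteness of
\begin{equation}\label{def-BF}
\big\|\{2^{js}f_j\}_j\,|\,\ell_q(L_p(w))\big\|\qquad\text{and}\qquad
\big\|\{2^{js}f_j\}_j\,|\,L_p(w;\ell_q)\big\|,
\end{equation}
respectively, see \cite{Bui}. Rychkov \cite{Ry} extended both scales to
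$w\in\Aloc$ by using compactly supported convolution kernels. For $p=\infty$ the
weight is ignored, as in \cite{HS}, and we mean the usual spaces
$B^s_{\infty,q}(\Rn)$ and $F^s_{\infty,q}(\Rn)$, see \cite{FJ,T4}. In all cases
$F^s_{p,p}=B^s_{p,p}$.

We normalise the associated spaces of sequences $x=\{x_Q\}_{Q\in\cD}$ so that the
unit vectors have norm one:
\begin{align*}
\|x|b_{p,q}\|&=\big\|\big\{\|\{x_Q\}_{Q\in\cD_j}|\ell_p\|\big\}_{j\in\No}\,|\,\ell_q\big\|,\\
\|x|f_{p,q}(w)\|&=\Big\|\Big(\sum_{Q\in\cD}|x_Q|^q\,w(Q)^{-q/p}\chi_Q\Big)^{1/q}
 \,\Big|\,L_p(w)\Big\|,\qquad p<\infty,\\
\|x|f_{\infty,q}(w)\|&=\sup_{R\in\cD}\Big(\frac1{|R|}\sum_{Q\subset R}|x_Q|^q|Q|\Big)^{1/q},
\end{align*}
with suprema if $q=\infty$. We omit $w$ if $w\equiv1$. These quasi-norms are
monotone in $|x|$, and on sequences supported in one level each of them equals the
$\ell_p$-quasi-norm. The closure of the finitely supported sequences in $b_{p,q}$
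is denoted by $\mathring b_{p,q}$. It is $\ell_q(\ell_p)$ with every $\ell_\infty$
replaced by $c_0$.

Let $\psi_0$ be the scaling function and $\psi_1,\dots,\psi_{2^d-1}$ the wavelets of
a tensor product Daubechies system. For $Q=Q_{j,m}$ put
$\psi_{i,Q}=2^{jd/2}\psi_i(2^j\cdot-m)$, where $i=0$ is used only when $j=0$.

\begin{theorem}\label{wavelet}
Let $s\in\R$, $0<p,q\le\infty$ and $w\in\Aloc$. If the order of the Daubechies
system is sufficiently large, then
\[
f\mapsto\big\{2^{j(Q)(s+d/2)}\,w(Q)^{1/p}\langle f,\psi_{i,Q}\rangle\big\}_{i,Q}
\]
is an isomorphism of $B^s_{p,q}(\Rn,w)$ onto
$\ell_p(\cD_0)\oplus(b_{p,q})^{2^d-1}$, and of $F^s_{p,q}(\Rn,w)$ onto
$\ell_p(\cD_0)\oplus(f_{p,q}(w))^{2^d-1}$. The inverse is given by the wavelet
series, which converges in the sense of distributions.
\end{theorem}

For $p<\infty$ this is due to Izuki and Sawano \cite{IS} and Wojciechowska
\cite{Wo}; see also \cite[Appendix]{SSV}, and \cite[Thm.~1.13]{HS-1} for Besov
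spaces with $w\in\mathcal A_\infty$. For $p=\infty$ see \cite[Sect.~1.2]{T4}.

The index $q$ plays no role on a Carleson family. This is a standard fact of dyadic
analysis, cf.\ \cite{FJ,LN}. We prove it because we need uniform constants.

\begin{lemma}\label{sparse}
Let $w\in\Aloc$ and $0<p,q\le\infty$. If $x$ is supported in a Carleson family
$\cC$, then $\|x|f_{p,q}(w)\|\sim\|x|b_{p,p}\|$, with constants depending only on
$p,q,\varkappa,K$.
\end{lemma}

\begin{proof}
For $p=\infty$ this is immediate from the definitions. Let $p<\infty$. By monotone
convergence we may assume that $\cC$ is finite. Going from smaller to larger cubes,
choose pairwise disjoint sets $E_Q\subset Q$, $Q\in\cC$, with $|E_Q|=|Q|/3$. This is
possible since the sets already chosen inside $Q$ have total measure at most
$2|Q|/3$. By \eqref{Ainf} we have $w(E_Q)\ge c\,w(Q)$. Integration over the sets
$E_Q$ gives the lower estimate.

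For the upper estimate take $0<\theta<\min(p,q)$, and put $v=p/\theta>1$ and
$z_Q=|x_Q|^\theta w(Q)^{-1/v}$. Then
$\|x|f_{p,q}(w)\|^\theta\le\|\sum_Qz_Q\chi_Q|L_v(w)\|$. The dyadic maximal operator
$M_w$ of the measure $w\dint x$ has norm at most $v$ on $L_{v'}(w)$, by Doob's
inequality. So for $g\ge0$,
\[
\sum_Qz_Q\int_Qg\,w\dint x\le C\int\Big(\sum_Qz_Q\chi_{E_Q}\Big)(M_wg)\,w\dint x
\le C\,\|x|b_{p,p}\|^\theta\,\|g|L_{v'}(w)\| .
\]
Duality completes the proof.
\end{proof}

\subsection{Compact embeddings}

From now on we consider the embedding \eqref{emb}. Saying that it is compact or
nuclear includes the assertion that it exists. We put
\[
\delta=s_1-\frac d{p_1}-s_2+\frac d{p_2},\qquad
u_i=\begin{cases}q_i,&\text{if the $i$-th space is a $B$-space},\\
p_i,&\text{if the $i$-th space is an $F$-space},\end{cases}
\]
and $1/p^*=(1/p_2-1/p_1)_+$. The numbers $q^*$ and $u^*$ are defined in the same
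way. The sequence $\tau$ is given by
\begin{equation}\label{tau}
\tau_Q=2^{-j(s_1-s_2)}\frac{w_2(Q)^{1/p_2}}{w_1(Q)^{1/p_1}}
=2^{-j\delta}\,\av{w_2}Q^{1/p_2}\,\av{w_1}Q^{-1/p_1},\qquad Q\in\cD_j .
\end{equation}

\begin{remark}\label{reduction}
Let $X_i$ be $b_{p_i,q_i}$ or $f_{p_i,q_i}(w_i)$, according to the type of the
$i$-th space. Apply Theorem~\ref{wavelet} to both spaces with the same wavelets.
Then \eqref{emb} becomes the direct sum of $2^d-1$ copies of $D_\tau:X_1\to X_2$
and of the restriction of this operator to level $0$. Hence \eqref{emb} is compact,
nuclear or $r$-nuclear exactly when $D_\tau:X_1\to X_2$ is.
\end{remark}

For Besov spaces compactness is decided by the following known result, which was
applied to Muckenhoupt weights in \cite[Prop.~2.1]{HS-1}.

\begin{proposition}[{\cite[Thm.~3.1]{KLSS}}]\label{comp-b}
Let $0<p_i,q_i\le\infty$ and let $\sigma$ be a positive sequence. Then
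$D_\sigma:b_{p_1,q_1}\to b_{p_2,q_2}$ is compact if, and only if,
$\sigma\in\mathring b_{p^*,q^*}$.
\end{proposition}

The remaining cases are settled in Corollary~\ref{compact} below.

\section{Nuclear embeddings}

Unless stated otherwise, we assume in this section that
\begin{equation}\label{param}
s_1,s_2\in\R,\qquad 0<p_1,q_1\le\infty,\qquad 1\le p_2,q_2\le\infty .
\end{equation}
Thus the target is a Banach space, while the source may be a quasi-Banach space.
We use \eqref{tong} in this whole range.

\subsection{The concept and diagonal operators}\label{sub-concept}

Let $0<r\le1$. Following \cite{Gr}, an operator $T$ is \emph{$r$-nuclear} if
\[
\nu_r(T)=\inf\Big\{\Big(\sum_n\|a_n\|^r\|y_n\|^r\Big)^{1/r}:\
T=\sum_na_n\otimes y_n\Big\}<\infty,
\]
where $(a\otimes y)(x)=a(x)y$. So $\nu_1=\nu$. Such operators are compact, and the
definition gives
\[
\nu_r(RTS)\le\|R\|\,\nu_r(T)\,\|S\|,\qquad
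\nu_r\Big(\sum_{k=0}^\infty T_k\Big)^r\le\sum_{k=0}^\infty\nu_r(T_k)^r .
\]
In particular, $\nu_r(D_\sigma)$ is monotone in $|\sigma|$.

All limiting cases will be handled by the next lemma. The projection in its proof
goes back to Pe\l czy\'nski and Rosenthal \cite{PR}.

\begin{lemma}\label{blocks}
Let $Z_i\in\{b_{p_i,q_i},f_{p_i,q_i}(w_i)\}$, $i=1,2$. Let $I_1,I_2,\dots$ be
pairwise disjoint subsets of $\cD$, each contained in one level, and let $T_n$ be
the operator $D_\sigma:\ell_{p_1}(I_n)\to\ell_{p_2}(I_n)$.
\begin{itemize}
\item[\upshape\bfseries(i)] If $D_\sigma:Z_1\to Z_2$ is compact, then
$\|T_n\|\to0$. This holds for all $0<p_i,q_i\le\infty$.
\item[\upshape\bfseries(ii)] If $D_\sigma:Z_1\to Z_2$ is $r$-nuclear, then
$\nu_r(T_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) failed, there would be vectors $x_n$ of norm one, supported in $I_n$, with
$\|D_\sigma x_n|Z_2\|\ge c$ for infinitely many $n$. These images have disjoint
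supports, so they are $c$-separated. This contradicts compactness.

For (ii) write $D_\sigma=\sum_{k\ge1}a_k\otimes y_k$ with $\|y_k\|\le1$ and
$\sum_k\|a_k\|^r<\infty$. Fix $n,N\in\N$ and $\eta>0$. Let $z_k$ be the restriction
of $y_k$ to $I_n$, and put $g=\sum_{k\le N}|z_k|$, so that $\|g|\ell_{p_2}\|\le N$.
On $\supp g$ the function $(z_k/g)_{k\le N}$ takes values in the closed unit
polydisc. We can therefore split $\supp g$ into at most $M$ non-empty sets $G$, with
$M$ depending only on $N$ and $\eta$, on each of which every $z_k/g$, $k\le N$,
oscillates by at most $\eta$. These $z_k$ then have distance at most $\eta N$ from
the span of the vectors $g_G=g\chi_G/\|g\chi_G\|$.

Choose functionals $g_G'$ of norm one with $g_G'(g_G)=1$, and put
$Uz=\sum_Gg_G'(z\chi_G)g_G$. Then $U$ is a projection of $\ell_{p_2}(I_n)$ onto
that span, $\|U\|\le1$ and $\nu_r(U)^r\le M$. Moreover $\|z_k-Uz_k\|\le2\eta N$ for
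$k\le N$, and $\|z_k-Uz_k\|\le2$ for all $k$. Since
$T_nx=UT_nx+\sum_ka_k(x)(z_k-Uz_k)$, we get
\[
\nu_r(T_n)^r\le M\|T_n\|^r+(2\eta N)^r\sum_{k\le N}\|a_k\|^r+2^r\sum_{k>N}\|a_k\|^r .
\]
Now let $n\to\infty$, using (i), then $\eta\to0$, and finally $N\to\infty$.
\end{proof}

\begin{lemma}\label{products}
Let $\mathcal P$ be the set of all products $xy$ with $\|x|b_{p_1',q_1'}\|\le1$ and
$\|y|b_{p_2,q_2}\|\le1$. Then $\mathcal P$ lies in the unit ball of
$b_{\tn(p_1,p_2),\tn(q_1,q_2)}$. Every finitely supported element $\sigma$ of this
ball is a convex combination of such products with finitely supported factors.
\end{lemma}

\begin{proof}
The first claim follows from H\"older's inequality and the monotonicity of the
$\ell_p$-scale.

For the second claim consider first a sequence with a single index, in the unit
ball of $\ell_\tn$, $\tn=\tn(p_1,p_2)$. If $1/p_1'+1/p_2>1$, then $\tn=1$, and
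$\sigma$ is a convex combination of vectors $(\zeta e_m)e_m$ with $|\zeta|\le1$. If
$\tn=\infty$, take $x=\sigma$ and $y=\chi_{\supp\sigma}$. In the remaining case take
$x=\sgn(\sigma)|\sigma|^{\tn/p_1'}$ and $y=|\sigma|^{\tn/p_2}$ on $\supp\sigma$.

In general write $\sigma_{j,m}=c_j\sigma^j_m$ with $\|c|\ell_{\tn(q_1,q_2)}\|\le1$
and $\|\sigma^j|\ell_\tn\|\le1$. Then $c$ is an average of products $\xi\eta$, and
each of the finitely many non-zero $\sigma^j$ is an average of products $x^jy^j$.
Averaging independently, we obtain $\sigma$ as an average of the products
$\{\xi_jx^j_m\}\{\eta_jy^j_m\}\in\mathcal P$.
\end{proof}

We now obtain Tong's theorem for mixed norms. For Banach spaces with
finite-dimensional inner blocks it is due to \cite{HLS}.

\begin{proposition}\label{nuc-b}
The operator $D_\sigma:b_{p_1,q_1}\to b_{p_2,q_2}$ is nuclear if, and only if,
$\sigma\in\mathring b_{\tn(p_1,p_2),\tn(q_1,q_2)}$. In that case $\nu(D_\sigma)$
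equals the norm $\|\sigma\|$ in this space.
\end{proposition}

\begin{proof}
If $x$ and $y$ are finitely supported, then averaging over all choices of signs
$\epsilon=\{\epsilon_Q\}$ gives
\begin{equation}\label{signs}
D_{xy}=\operatorname*{Ave}_{\epsilon}\ (\epsilon x)\otimes(\epsilon y).
\end{equation}
So $\nu(D_{xy})\le\|x|b_{p_1',q_1'}\|\,\|y|b_{p_2,q_2}\|$. By Lemma~\ref{products},
$\nu(D_\sigma)\le\|\sigma\|$ for finitely supported $\sigma$, and hence for all
$\sigma$ in their closure.

Conversely, let $D_\sigma=\sum_na_n\otimes y_n$ be a nuclear representation, and
put $x_n=\{a_n(e_Q)\}_Q$. Then
\begin{equation}\label{diagonal}
\sigma=\sum_nx_ny_n\qquad\text{and}\qquad\|x_n|b_{p_1',q_1'}\|\le\|a_n\| .
\end{equation}
Lemma~\ref{products} yields $\|\sigma\|\le\nu(D_\sigma)$. Apply this inequality to
each level separately. By Lemma~\ref{blocks}(ii), the
$\ell_{\tn(p_1,p_2)}$-norm of $\sigma\chi_{\cD_j}$ tends to zero as $j\to\infty$. By
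Lemma~\ref{blocks}(i) for singletons, $\sigma$ is a null sequence. Thus $\sigma$ is
a limit of finitely supported sequences.
\end{proof}

For general $r$ the number $1/\tn(p_1,p_2)$ is replaced by
\[
\lambda_r=\lambda_r(p_1,p_2)=\inf_{N\ge2}\frac{\log\gamma_r(N)}{\log N},
\qquad\text{where}\quad\gamma_r(N)=\nu_r(\id:\ell_{p_1}^N\to\ell_{p_2}^N).
\]
Proposition~\ref{nuc-b} gives $\lambda_1=1/\tn(p_1,p_2)$. The next lemma shows that
$\lambda_r$ is the limit order in the sense of Pietsch \cite{Pie-OI}. Let
$b^N_{p,q}$ be defined like $b_{p,q}$, with $\cD_j\times\{1,\dots,N\}$ in place of
$\cD_j$. Let $D^N_\sigma$ multiply the entry with index $(P,n)$ by $\sigma_P$.

\begin{lemma}\label{tensor}
For all $N\in\N$ and $\varepsilon>0$,
\begin{gather}
\nu_r(D^N_\sigma:b^N_{p_1,q_1}\to b^N_{p_2,q_2})
\le\gamma_r(N)\,\nu_r(D_\sigma:b_{p_1,q_1}\to b_{p_2,q_2}),\label{tensor1}\\
N^{\lambda_r}\le\gamma_r(N)\le C_\varepsilon N^{\lambda_r+\varepsilon}.\label{tensor2}
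\end{gather}
\end{lemma}

\begin{proof}
Let $\sum_la_l\otimes z_l$ represent $\id:\ell^N_{p_1}\to\ell^N_{p_2}$. Write the
elements of $b^N_{p,q}$ as $x=\{x_P\}_P$ with $x_P\in\mathbb C^N$. Define
$S_l:b^N_{p_1,q_1}\to b_{p_1,q_1}$ by $S_lx=\{a_l(x_P)\}_P$, and
$R_l:b_{p_2,q_2}\to b^N_{p_2,q_2}$ by $R_ly=\{y_Pz_l\}_P$. Then
$\|S_l\|\le\|a_l\|$, $\|R_l\|\le\|z_l\|$ and $D^N_\sigma=\sum_lR_lD_\sigma S_l$.
This proves \eqref{tensor1}.

If $\sigma$ is the characteristic function of $M$ cubes of one level, then
\eqref{tensor1} reads $\gamma_r(MN)\le\gamma_r(M)\gamma_r(N)$. Choose $M\ge2$ with
$\gamma_r(M)\le M^{\lambda_r+\varepsilon}$. As $\gamma_r$ is non-decreasing,
$M^{k-1}<N\le M^k$ implies
$\gamma_r(N)\le\gamma_r(M)^k\le(MN)^{\lambda_r+\varepsilon}$. The lower bound in
\eqref{tensor2} holds by definition.
\end{proof}

\subsection{Spaces with Muckenhoupt weights}\label{sub-weighted}

\begin{theorem}\label{main}
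Let $w_1,w_2\in\Aloc$ and $A,\widetilde A\in\{B,F\}$, and assume \eqref{param}. Let
$\tau$ be given by \eqref{tau}. Then
$\id:\Ae(\Rn,w_1)\hookrightarrow\Az(\Rn,w_2)$ is nuclear if, and only if,
\begin{equation}\label{criterion}
\tau\in\mathring b_{\tn(p_1,p_2),\,\tn(u_1,u_2)} .
\end{equation}
\end{theorem}

\begin{remark}\label{rem-FF}
For two $F$-spaces and $\tn=\tn(p_1,p_2)<\infty$, condition \eqref{criterion} is
\[
\sum_{Q\in\cD}\Big(|Q|^{\frac{s_1-s_2}d}\,\frac{w_2(Q)^{1/p_2}}{w_1(Q)^{1/p_1}}\Big)^{\tn}<\infty,
\]
whatever $q_1$ and $q_2$ are. If $1<p<\infty$, $k\in\No$ and $w\in\mathcal A_p$,
then $W^k_p(\Rn,w)=F^k_{p,2}(\Rn,w)$, see \cite{Bui}. So this series also decides
the nuclearity of all embeddings between such Sobolev spaces.
\end{remark}

We derive Theorem~\ref{main} from a more general principle.

\begin{theorem}\label{transfer}
Let $w_1,w_2\in\Aloc$ and $A,\widetilde A\in\{B,F\}$. Besides \eqref{emb} consider
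\[
\id_B:B^{s_1}_{p_1,u_1}(\Rn,w_1)\hookrightarrow B^{s_2}_{p_2,u_2}(\Rn,w_2).
\]
\begin{itemize}
\item[\upshape\bfseries(i)] Assume \eqref{param} and $0<r\le1$. Then $\id$ is
$r$-nuclear if, and only if, $\id_B$ is $r$-nuclear. In that case
$\delta>d\lambda_r(p_1,p_2)$.
\item[\upshape\bfseries(ii)] Let $s_i\in\R$ and $0<p_i,q_i\le\infty$. Then $\id$ is
compact if, and only if, $\id_B$ is compact.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X_i$ be as in Remark~\ref{reduction}, and put $Y_i=b_{p_i,u_i}$. Let
$(Z_1,Z_2)$ be either $(X_1,X_2)$ or $(Y_1,Y_2)$. Take the partition from
Proposition~\ref{layers} and put $\sigma=\tau\chi_{\cC_0}$. We claim that
$D_\tau:Z_1\to Z_2$ is $r$-nuclear if, and only if,
\begin{equation}\label{claim}
\delta>d\lambda_r\qquad\text{and}\qquad D_\sigma:Y_1\to Y_2\ \text{ is $r$-nuclear}.
\end{equation}
Since \eqref{claim} does not depend on the choice of $(Z_1,Z_2)$, this proves (i).
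We shall use that, by Lemma~\ref{sparse},
\begin{equation}\label{same}
\|x\chi_{\cC_k}|Z_i\|\sim\|x\chi_{\cC_k}|Y_i\|,\qquad i=1,2,
\end{equation}
with constants independent of $k$.

\medskip
\emph{Step 1}.\quad Assume \eqref{claim}. Fix $k\in\No$ and put $N=2^{kd}$. By
\eqref{tau} and \eqref{good},
\begin{equation}\label{dominate}
\tau_Q\le L^{\frac1{p_1}+\frac1{p_2}}\,2^{-k\delta}\,\sigma_{\pi(Q)},\qquad Q\in\cC_k .
\end{equation}
For every $P\in\cC_0$ enumerate its $N$ subcubes of level $j(P)+k$. For $Q\in\cC_k$
let $n(Q)$ be the position of $Q$ in the enumeration belonging to $\pi(Q)$. The map
$Q\mapsto(\pi(Q),n(Q))$ is injective on $\cC_k$, and it lowers all levels by the
same amount $k$. It therefore identifies the sequences in $Y_i$ supported in
$\cC_k$ isometrically with a coordinate subspace of $b^N_{p_i,u_i}$. Under this
identification, \eqref{dominate} says that $\tau\chi_{\cC_k}$ is bounded by the
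diagonal of $C2^{-k\delta}D^N_\sigma$. Hence \eqref{same} and Lemma~\ref{tensor}
give
\begin{align*}
\nu_r(D_{\tau\chi_{\cC_k}}:Z_1\to Z_2)
&\le C\,2^{-k\delta}\,\nu_r(D^N_\sigma:b^N_{p_1,u_1}\to b^N_{p_2,u_2})\\
&\le C_\varepsilon\,2^{-k(\delta-d\lambda_r-d\varepsilon)}\,\nu_r(D_\sigma:Y_1\to Y_2).
\end{align*}
For small $\varepsilon$ these bounds decrease geometrically. So
$\sum_kD_{\tau\chi_{\cC_k}}$ converges to an $r$-nuclear operator. Comparing
coordinates, we see that this operator is $D_\tau$. Thus
\begin{equation}\label{upper}
\nu_r(D_\tau:Z_1\to Z_2)\le C\,\nu_r(D_\sigma:Y_1\to Y_2).
\end{equation}

\emph{Step 2}.\quad Let $D_\tau:Z_1\to Z_2$ be $r$-nuclear. By \eqref{same},
multiplication by $\chi_{\cC_0}$ is bounded from $Y_1$ to $Z_1$ and from $Z_2$ to
$Y_2$. Consequently
\begin{equation}\label{lower}
\nu_r(D_\sigma:Y_1\to Y_2)\le C\,\nu_r(D_\tau:Z_1\to Z_2).
\end{equation}
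Next let $P=[0,1)^d$, and let $I_j$ consist of the cubes $Q\subset P$ of level $j$
which satisfy \eqref{good}. Lemma~\ref{stop} gives $\#I_j\ge2^{jd-1}$, and
$\tau_Q\ge c\,2^{-j\delta}\tau_P$ for $Q\in I_j$. By \eqref{tensor2},
\[
\nu_r\big(D_\tau:\ell_{p_1}(I_j)\to\ell_{p_2}(I_j)\big)
\ge c\,\tau_P\,2^{-j\delta}\gamma_r(\#I_j)\ge c'\,\tau_P\,2^{-j(\delta-d\lambda_r)} .
\]
The left-hand side tends to zero by Lemma~\ref{blocks}(ii). Hence
$\delta>d\lambda_r$, and the claim is proved.

\medskip
\emph{Step 3}.\quad For (ii) we show that $D_\tau:Z_1\to Z_2$ is compact if, and
only if, $\delta>d/p^*$ and $D_\sigma:Y_1\to Y_2$ is compact. Recall that
$\|\id:\ell^N_{p_1}\to\ell^N_{p_2}\|=N^{1/p^*}$. It follows that
$\|D^N_\sigma\|\le N^{1/p^*}\|D_\sigma\|$. If $D_\sigma$ is compact, then so is
$D^N_\sigma$, being a direct sum of $N$ copies of it. As in Step~1, each
$D_{\tau\chi_{\cC_k}}:Z_1\to Z_2$ is then compact, with quasi-norm at most
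$C2^{-k(\delta-d/p^*)}\|D_\sigma\|$. Since $Z_2$ is $\min(1,p_2,q_2)$-normed, the
series of these operators converges in the operator quasi-norm if $\delta>d/p^*$.
So $D_\tau$ is compact.

Conversely, if $D_\tau$ is compact, then the factorisation in Step~2 shows that
$D_\sigma$ is compact. Lemma~\ref{blocks}(i), applied to the same sets $I_j$, gives
$2^{-j(\delta-d/p^*)}\to0$, that is, $\delta>d/p^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{transfer}(i) with $r=1$ and Remark~\ref{reduction}, $\id$ is nuclear
exactly when $D_\tau:b_{p_1,u_1}\to b_{p_2,u_2}$ is. By Proposition~\ref{nuc-b} this
is equivalent to \eqref{criterion}.
\end{proof}

\begin{remark}
If \eqref{criterion} holds, then \eqref{upper} and \eqref{lower}, used for both
choices of $(Z_1,Z_2)$, also give
\[
\nu(\id)\sim\|\tau\,|\,b_{\tn(p_1,p_2),\tn(u_1,u_2)}\| .
\]
The constants depend only on $d$, the parameters $s_i,p_i,q_i$, the numbers
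$\varkappa,K$, and the constants in Theorem~\ref{wavelet}.
\end{remark}

Theorem~\ref{transfer}(ii) and Proposition~\ref{comp-b} give the compactness
criterion.

\begin{corollary}\label{compact}
Let $w_1,w_2\in\Aloc$, $A,\widetilde A\in\{B,F\}$, $s_i\in\R$ and
$0<p_i,q_i\le\infty$. Then \eqref{emb} is compact if, and only if,
$\tau\in\mathring b_{p^*,u^*}$.
\end{corollary}

So for all these weights and in both scales, one passes from compactness to
nuclearity by substituting $\tn(p_1,p_2)$ for $p^*$ and $\tn(u_1,u_2)$ for $u^*$.
We now evaluate \eqref{criterion} for the weights of Example~\ref{ex-Gamma}.

\begin{corollary}\label{cor-Gamma}
Let $A,\widetilde A\in\{B,F\}$, assume \eqref{param} with $p_1<\infty$, and put
$\tn=\tn(p_1,p_2)$. Then $\Ae(\Rn,w_\Gamma)\hookrightarrow\Az(\Rn)$ is nuclear if,
and only if,
\begin{align}
&\begin{cases}\text{either}&\frac{\beta_1}{p_1}>\frac d\tn,\\[1ex]
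\text{or}&\frac{\beta_1}{p_1}=\frac d\tn,\quad\frac{\beta_2}{p_1}>\frac1\tn,
\end{cases}\label{global}\\
\intertext{and}
&\begin{cases}\text{either}&\delta>\max\big(\frac{\alpha_1}{p_1}+\frac n\tn,\frac d\tn\big),\\[1ex]
\text{or}&\delta=\frac{\alpha_1}{p_1}+\frac n\tn>\frac d\tn,\quad
\frac{\alpha_2}{p_1}>\frac1{\tn(u_1,u_2)}.
\end{cases}\label{local}
\end{align}
\end{corollary}

\begin{proof}
Let $\Theta_j=\|\tau\chi_{\cD_j}|\ell_\tn\|$. By \eqref{Gamma-av},
\[
\Theta_j\sim2^{-j(\delta-d/\tn)}
\big\|\omega\big(2^{-j}+\dist(\cdot,\Gamma)\big)^{-1/p_1}\,|\,L_\tn(\Rn)\big\| .
\]
The behaviour at infinity shows that $\tau\chi_{\cD_j}$ belongs to $\ell_\tn$ (to
$c_0$ if $\tn=\infty$) exactly when \eqref{global} holds. Assume this. Then the
region $\dist(x,\Gamma)\ge1$ contributes a quantity $\sim1$ to the $L_\tn$-norm.

Put $\theta=\frac{\alpha_1}{p_1}-\frac{d-n}\tn$ and
$a_l=2^{l\theta}(1+l)^{-\alpha_2/p_1}$. By \eqref{Gamma}, the contribution of the
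region $\dist(x,\Gamma)<1$ lies between $c\,a_j$ and
$C\|\{a_l\}_{l=0}^j|\ell_\tn\|$. If $\theta>0$, we get
$\Theta_j\sim2^{-j(\delta-d/\tn)}a_j$. If $\theta\le0$, we get
$c\le2^{j(\delta-d/\tn)}\Theta_j\le C(1+j)^C$. In both cases $\{\Theta_j\}_j$
belongs to $\ell_{\tn(u_1,u_2)}$ (to $c_0$ if this exponent is infinite) exactly
when \eqref{local} holds.
\end{proof}

\begin{remark}
For $\Gamma=\{0\}$ this contains \cite[Thms.~3.12 and 3.22]{HS}. It also decides the
limiting case for $F$-spaces, where the condition is
$\alpha_2/p_1>1/\tn(p_1,p_2)$, as well as the mixed cases and $q_1=\infty$.
\end{remark}

For polynomial weights the criterion of \cite{HS} extends to every $0<r\le1$.

\begin{corollary}\label{cor-r}
Let $0<r\le1$, $\alpha,\beta>-d$ and $A,\widetilde A\in\{B,F\}$, and assume
\eqref{param} with $p_1<\infty$. Then
$\Ae(\Rn,w_{\alpha,\beta})\hookrightarrow\Az(\Rn)$ is $r$-nuclear if, and only if,
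\[
\frac\beta{p_1}>d\lambda_r(p_1,p_2)\qquad\text{and}\qquad
\delta>\max\Big(d\lambda_r(p_1,p_2),\frac\alpha{p_1}\Big).
\]
\end{corollary}

\begin{proof}
The sets $I_{j,l}=\{Q_{j,m}:2^l\le1+|m|<2^{l+1}\}$, $j,l\in\No$, partition $\cD$,
and $\#I_{j,l}\sim2^{ld}$. On $I_{j,l}$ we have
$\tau_Q\sim2^{-j\delta+(j-l)\alpha/p_1}$ if $l\le j$, and
$\tau_Q\sim2^{-j\delta+(j-l)\beta/p_1}$ if $l>j$. Put
\[
e_{j,l}(\lambda)=\begin{cases}
2^{-l(\delta-d\lambda)}\,2^{-(j-l)(\delta-\alpha/p_1)},&l\le j,\\
2^{-j(\delta-d\lambda)}\,2^{-(l-j)(\beta/p_1-d\lambda)},&l>j.\end{cases}
\]
By \eqref{tensor2},
$c\,e_{j,l}(\lambda_r)\le\nu_r(D_{\tau\chi_{I_{j,l}}})\le C_\varepsilon\,e_{j,l}(\lambda_r+\varepsilon)$.
Summation of the $r$-th powers with small $\varepsilon$ proves sufficiency.
Necessity follows from Lemma~\ref{blocks}(ii), applied to $\{I_{0,l}\}_l$,
$\{I_{j,j}\}_j$ and $\{I_{j,0}\}_j$.
\end{proof}

\begin{remark}
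For $r<1$ our results are reductions to sequence spaces. We do not compute
$\lambda_r$, nor describe the $r$-nuclear diagonal operators between the spaces
$b_{p,q}$. For background on these ideals see \cite{HP}.
\end{remark}

\subsection{Spaces with doubling weights}\label{sub-doubling}

A weight or measure is \emph{doubling} if $w(2B)\le C\,w(B)$ for all balls $B$.
Every weight in $\mathcal A_\infty$ is doubling, and \eqref{def-BF} makes sense for
doubling weights, see Bownik \cite{Bo}. It is therefore natural to ask whether
Theorem~\ref{main} holds for them. We first verify the wavelet description that we
need; compare the decompositions in \cite{Bo}.

\begin{lemma}\label{meyer}
Let $w$ be a doubling weight, $s\in\R$, $1\le p<\infty$ and $1\le q\le\infty$. Then
the assertion of Theorem~\ref{wavelet} for $B^s_{p,q}(\Rn,w)$ holds with Meyer
wavelets.
\end{lemma}

\begin{proof}
Put $[g]_j=(\sum_{Q\in\cD_j}w(Q)\sup_Q|g|^p)^{1/p}$. Doubling gives
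$[g]_j\sim[g]_{j+1}$, and $w(Q_{j,m})\le C(1+|m-m'|)^Cw(Q_{j,m'})$. Hence for every
$\phi\in\mathcal S(\Rn)$, uniformly in $j$,
\begin{equation}\label{kernel}
[2^{jd}\phi(2^j\cdot)*g]_j\le C[g]_j,\qquad
\Big[\sum_mz_m\phi(2^j\cdot-m)\Big]_j\le C\Big(\sum_m|z_m|^pw(Q_{j,m})\Big)^{1/p}.
\end{equation}

Let $g\in\mathcal S(\Rn)$ have its spectrum in $\{|\xi|\le2^{j+2}\}$. Then
$[g]_j<\infty$, and $[\nabla g]_j\le C2^j[g]_j$ by \eqref{kernel}. Each $Q\in\cD_j$
contains a cube of level $j+k$ on which
$|g|\ge\sup_Q|g|-\sqrt d\,2^{-j-k}\sup_Q|\nabla g|$, and this cube has $w$-measure
at least $c_kw(Q)$. So $[g]_j\le C_k\|g|L_p(w)\|+C2^{-k}[g]_j$. Fixing a large $k$,
we get $[g]_j\sim\|g|L_p(w)\|$. This extends to $g\in\mathcal S'(\Rn)$ with spectrum
in $\{|\xi|\le2^{j+1}\}$. Indeed, take a band-limited $\eta\in\mathcal S(\Rn)$ with
$\eta(0)=1$, apply the estimate to $g\,\eta(h\,\cdot)$, and let $h\to0$ using
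Fatou's lemma.

Meyer wavelets are Schwartz functions, and the spectrum of those of level $j$ meets
$\supp\varphi_l$ only if $|j-l|\le C$. So the first estimate in \eqref{kernel}
bounds the coefficient map, and the second one bounds the wavelet series. The
series converges in $\mathcal S'(\Rn)$, because its coefficients grow at most
polynomially in $2^j$ and $|m|$. The two maps are inverse to each other, since the
wavelets are orthonormal and every tempered distribution is the sum of its Meyer
wavelet series.
\end{proof}

By Proposition~\ref{nuc-b}, criterion \eqref{criterion} therefore remains true for
two such Besov spaces with doubling weights. For $F$-spaces it does not, because
the fine index reappears.

\begin{theorem}\label{counter}
Let $d=1$. There is $\varepsilon>0$ such that for every $\beta>0$ some doubling
weight $w$ on $\R$ has the following property. Let $1\le p_1\le p_2<\infty$,
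$1\le q\le\infty$ and $\delta=\frac1{\tn(p_1,p_2)}+\frac\varepsilon{p_1}$. Then
\[
F^{s_1}_{p_1,p_1}(\R,w)\hookrightarrow F^{s_2}_{p_2,q}(\R)
\]
is nuclear if, and only if,
\begin{equation}\label{counter-cond}
\frac\beta{p_1}>\frac1{\tn(p_1,p_2)}+\frac1{\tn(p_1,q)} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1}.\quad We construct $w$ from a singular measure of the type introduced
by Kahane \cite{Ka}. Let $\mu$ be the $1$-periodic measure with $\mu([0,1))=1$ for
which every triadic interval of length at most $1$ distributes its mass to its
thirds in the proportions $\frac14,\frac12,\frac14$. By induction, the masses of
adjacent triadic intervals of equal length differ by a factor of at most $2$. So
$\mu$ is doubling.

Define $\varepsilon>0$ by $3^{-\varepsilon}=(1+2^{-1/2})/\sqrt3$. The sum of
$(\mu(I)|I|)^{1/2}$ over the triadic intervals $I\subset[0,1)$ of length $3^{-k}$
equals $3^{-k\varepsilon}$. Hence the functions
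$\mu_\rho(x)=\mu([x-\rho,x+\rho))/(2\rho)$ satisfy
\[
\int_0^1\mu_\rho^{1/2}\dint x\le C\rho^\varepsilon\quad\text{for }0<\rho\le1,
\qquad\mu_\rho\equiv1\quad\text{for }\rho\in\N .
\]
For $N\in\No$ define the $1$-periodic functions
\[
v_N(x)=\sum_{l=0}^N2^{-l\varepsilon}\mu_{2^{l-N}}(2^lx),\qquad h_N=2^{N\varepsilon}v_N .
\]
Using the term $l=N$, and the subadditivity of the square root, we obtain
\begin{equation}\label{hN}
h_N\ge1,\qquad\int_0^1h_N^{1/2}\dint x\le C\sum_{l=0}^N2^{-(N-l)\varepsilon/2}\le C .
\end{equation}

The measure $\mu_\rho\dint x$ is an average of translates of $\mu$. Translations,
dilations, sums and averages preserve a doubling constant, so the $v_N$ are
uniformly doubling. Moreover $\int_0^1v_N\dint x\sim1$, and $v_{N+1}\sim v_N$
pointwise because $\mu_{\rho/2}\sim\mu_\rho$. Put
\[
w(x)=(1+|m|)^\beta\,v_{|m|}(x),\qquad x\in[m,m+1),\quad m\in\Z .
\]
Then $w\sim(1+|m|)^\beta v_{|m|}$ on $[m-3,m+3]$, and $w([m,m+1))\sim(1+|m|)^\beta$.
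The first relation gives the doubling condition for radii at most $1$, and the
second one for larger radii.

\medskip
\emph{Step 2}.\quad Put $\tn=\tn(p_1,p_2)$ and $\tn_q=\tn(p_1,q)$. Note that
$1/\tn=1/p_1'+1/p_2>0$. By Lemma~\ref{meyer} and the Meyer wavelet description of
unweighted $F$-spaces \cite[Sect.~3.1]{T3}, we have to decide when
$D_\tau:\ell_{p_1}(\cD)\to f_{p_2,q}$ is nuclear.

As $\mu$ is doubling, the mean of $\mu_\rho$ over an interval of length $\rho'$
containing $y$ is equivalent to $\mu_{\max(\rho,\rho')}(y)$. For $x\in Q\in\cD_j$
and $n=\min(j,N)$ this gives
\[
\av{v_N}Q\sim v_n(x)+\sum_{n<l\le N}2^{-l\varepsilon}\sim v_n(x).
\]
So if $x\in Q\subset[m,m+1)$ and $Q\in\cD_j$, then
\begin{equation}\label{tau-counter}
|Q|^{-1/\tn}\tau_Q\sim\xi_{m,j}\,h_{\min(j,|m|)}(x)^{-1/p_1},\qquad
\xi_{m,j}=(1+|m|)^{-\beta/p_1}\,2^{-\varepsilon(j-|m|)_+/p_1}.
\end{equation}
Here $\|\{\xi_{m,j}\}_j|\ell_{\tn_q}\|\sim(1+|m|)^{1/\tn_q-\beta/p_1}$. These
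numbers form a sequence in $\ell_\tn(\Z)$ exactly when \eqref{counter-cond} holds.

\medskip
\emph{Step 3}.\quad Assume \eqref{counter-cond}. In this step $m$ is the outer and
$j$ the inner index of mixed norms. For $\zeta=\{\zeta_{m,j}\}$ define
$(E_p\zeta)_Q=|Q|^{1/p}\zeta_{m,j}$ if $Q\in\cD_j$ and $Q\subset[m,m+1)$. Then
\begin{gather*}
\|E_{p_1'}\zeta|\ell_{p_1'}(\cD)\|=\|\zeta|\ell_{p_1'}(\ell_{p_1'})\|,\qquad
\|E_{p_2}\zeta|f_{p_2,q}\|=\|\zeta|\ell_{p_2}(\ell_q)\|,\\
E_\tn(\zeta\zeta')=(E_{p_1'}\zeta)(E_{p_2}\zeta').
\end{gather*}
Lemma~\ref{products} and \eqref{signs} now give
$\nu(D_{E_\tn\zeta})\le\|\zeta|\ell_\tn(\ell_{\tn_q})\|$ for finitely supported
$\zeta$, and hence for all $\zeta$ in their closure. This closure contains $\xi$.
By \eqref{hN} and \eqref{tau-counter} we have $\tau\le CE_\tn\xi$, so $D_\tau$ is
nuclear.

\medskip
\emph{Step 4}.\quad Let $D_\tau$ be nuclear. As in \eqref{diagonal},
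$\tau=\sum_nx_ny_n$ with $\sum_n\|x_n|\ell_{p_1'}\|\,\|y_n|f_{p_2,q}\|<\infty$.
H\"older's inequality, first in $j$ and then in the space variable, gives
$\|x_ny_n|f_{\tn,\tn_q}\|\le\|x_n|\ell_{p_1'}\|\,\|y_n|f_{p_2,q}\|$. Thus
$\tau\in f_{\tn,\tn_q}$.

By \eqref{tau-counter} and H\"older's inequality, the part of this norm which comes
from $[m,m+1)$ is at least
\[
c\,(1+|m|)^{-\beta/p_1}\,(1+|m|)^{1/\tn_q-1}\sum_{j=0}^{|m|}\int_0^1h_j^{-1/p_1}\dint x .
\]
Jensen's inequality and \eqref{hN} show that
$\int_0^1h_j^{-1/p_1}\dint x\ge(\int_0^1h_j^{1/2}\dint x)^{-2/p_1}\ge c$. Hence
$\{(1+|m|)^{1/\tn_q-\beta/p_1}\}_m\in\ell_\tn(\Z)$, which is \eqref{counter-cond}.
\end{proof}

\begin{remark}
In this example \eqref{criterion} is the case $q=p_2$ of \eqref{counter-cond}, since
then both spaces are Besov spaces. So for doubling weights \eqref{criterion} is in
general not necessary (take $q>p_2$) and not sufficient (take $p_1<p_2$ and
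$q<p_2$). We do not know an explicit criterion for $F$-spaces with arbitrary
doubling weights.
\end{remark}

\end{document}
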